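\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\half}{\tfrac12}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\NN}{\mathcal N}

\title{Continuity of the pressure\\ for density-constrained Mean Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a deterministic Mean Field Game with a density constraint, agents pay a price, the pressure, to cross the saturated regions. Duality methods show that this pressure is $BV$ in space, and the best result so far is that it is bounded and $H^1$ in space. We prove that in dimension two it is continuous in space for almost every time, for an arbitrary admissible initial density. At such a time the region where a price is paid is open, the value function is harmonic in it, and the pressure solves a Dirichlet problem there in the classical sense. A restriction on the dimension is necessary: in every dimension $d\geq5$ we construct a game, with smooth running cost and smooth initial density, whose pressure is discontinuous in space at almost every time.
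\end{abstract}

\section{Introduction}

Mean Field Games (MFG), introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, describe the Nash equilibria of a continuum of agents. Each agent chooses a trajectory and pays a cost which depends on the distribution of the others. We are interested in deterministic games with a local congestion cost, whose equilibria solve a convex variational problem (see \cite{Car,BCS,SanNotes}). The variational theory only defines the congestion cost almost everywhere, while an agent has to integrate it along a single curve. This is the main reason for studying regularity, and the property one would really like to have is continuity in space.

When congestion is penalized through a convex function $G(m)$ of the density, Prosinski and Santambrogio \cite{PS} used a duality argument going back to Brenier \cite{Bre} to prove that a suitable function $J(m)$ is $H^1$, up to the final time. Their work was followed by more general Sobolev estimates \cite{GM} and by $L^\infty$ bounds \cite{LS1}. Solutions are smooth for couplings of logarithmic type \cite{Mun1}, and there is a detailed theory in dimension one \cite{CMP,Mun2}.

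The most singular member of this family is the density constraint $m\leq1$, which is the usual model for crowds. It leads to the problem
$$\min\left\{\int_0^T\!\!\int_{\T^d} m\left(\half|v|^2+V\right)+\int_{\T^d}\Psi\, m_T\;:\;
\begin{cases}\partial_tm+\nabla\cdot(mv)=0,\\ m_0=\overline{m_0},\quad 0\leq m\leq 1\end{cases}\right\}.$$
Here the function $J$ of \cite{PS} is necessarily constant, and the congestion cost is no longer a function of the density. It is the Lagrange multiplier $p$ of the constraint, called pressure or price. Cardaliaguet, M\'esz\'aros and Santambrogio \cite{CMS}, following \cite{Bre,AF}, proved by duality that $p\in L^2_{loc}((0,T);BV)$. Lavenant and Santambrogio \cite{LS2} discovered the inequality $\Delta(p+V)\geq0$ on $\{p>0\}$, and deduced that there is a pressure which is bounded and belongs to $L^\infty((0,T);H^1)$. To our knowledge this is the best available result. It gives continuity in space only for $d=1$, since bounded subharmonic functions of two variables can be discontinuous.

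We prove that the continuity of the pressure depends on the dimension.
\begin{itemize}
\item Let $d=2$, $V\in C^{1,1}$, $\Psi\in C^0$, and let $\overline{m_0}$ be any admissible density. Then the game has a pressure $p$ such that, for a.e.\ $t$, the function $p(t,\cdot)$ is continuous. In the open set $\{p(t,\cdot)>0\}$ the value function $u$ is harmonic and $\Delta(p+V)=\mathrm{tr}\,(D^2u)^2$ in the classical sense (Theorem \ref{thm2d}).
\item For every $d\geq5$ there are smooth $V$ and $\overline{m_0}$, and $\Psi\in C^{1,1}$, such that the pressure is unique and $p(t,\cdot)$ has no continuous representative for a.e.\ $t$ (Theorem \ref{thm5d}).
\end{itemize}
We do not settle the dimensions $3$ and $4$.

The first result cannot come from an a priori estimate at each time: even for smooth data in the plane, there is in general no modulus of continuity common to almost all times (Remark \ref{remMod}). The obstruction consists of small unsaturated bubbles which appear inside the congested region. We show that the times at which such bubbles can accumulate at a point of positive pressure form a negligible set. This scheme is borrowed from the ``cleaning lemmas'' used for the generic regularity of the obstacle problem \cite{Mon,FRS}. Those lemmas concern monotone families of solutions with a nondegenerate right-hand side, and neither property is available here. We use instead a comparison principle which comes from duality, together with the fact that in the plane even a very small bubble has a sizeable capacity.

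Section \ref{SecMod} presents the model. Section \ref{SecPrel} contains the consequences of duality, in any dimension. Sections \ref{Sec2d} and \ref{Sec5d} are devoted to the two theorems.

\section{The density-constrained game: prices and optimization}\label{SecMod}

We work on the torus $\T^d=\R^d/\mathbb Z^d$. The data are $V\in C^{1,1}(\T^d)$, $\Psi\in C^0(\T^d)$ and a density $0\leq\overline{m_0}\leq1$ with $0<\int\overline{m_0}<1$. Given a price $p(t,x)\geq0$ and a final price $p_T(x)\geq0$, each agent minimizes
$$\int_0^T\left(\half|x'(t)|^2+V(x(t))+p(t,x(t))\right)dt+(\Psi+p_T)(x(T)).$$
At equilibrium the resulting density does not exceed $1$, and prices are only charged where it equals $1$. In terms of the value function $u$, this formally reads
\begin{equation}\label{MFG}
\begin{cases}
-\partial_tu+\half|\nabla u|^2=V+p,& u(T)=\Psi+p_T,\\
\partial_tm-\nabla\cdot(m\nabla u)=0,& m_0=\overline{m_0},\\
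m\leq1,\quad p(1-m)=0,& p_T(1-m_T)=0.
\end{cases}
\end{equation}
We write $u(t)$ for $u(t,\cdot)$. The operators $\nabla$, $D^2$ and $\Delta$ always act on the space variable.

The system gets a precise meaning through two optimization problems. Let $\mathcal H$ be the set of pairs $(m,v)$ such that $t\mapsto m_t\in L^\infty(\T^d)$ is weakly-$*$ continuous, $0\leq m\leq1$, $m_0=\overline{m_0}$, $\iint m|v|^2<\infty$ and $\partial_tm+\nabla\cdot(mv)=0$. We set
$$\B(m,v):=\int_0^T\!\!\int m\left(\half|v|^2+V\right)+\int\Psi\,m_T.$$
Given a bounded $p\geq0$, we call \emph{subsolution} a bounded continuous function $u$ on $[0,T)\times\T^d$ such that $\nabla u\in L^2$ and
\begin{equation}\label{HJ}
-\partial_tu+\half|\nabla u|^2\leq V+p
\end{equation}
in the sense of distributions. If $F=\|V+p\|_\infty$, then $u+Ft$ is nondecreasing in time, so the limit $u(T^-)$ exists. Let $\mathcal D$ be the set of triples $(u,p,p_T)$ where $p,p_T\geq0$ are bounded, $u$ is a subsolution and $u(T^-)\leq\Psi+p_T$ a.e. We set
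$$\A(u,p,p_T):=\int_0^T\!\!\int p+\int p_T-\int u(0)\,\overline{m_0}.$$
We will see that $\A+\B\geq0$. A \emph{solution} of \eqref{MFG} consists of $(m,v)\in\mathcal H$ and $(u,p,p_T)\in\mathcal D$ with $\A+\B=0$. In this case $(u,p,p_T)$ forms a solution with every minimizer of $\B$.

In the region $\{p>0\}$ the system formally gives $\Delta u=0$, and then $\Delta(p+V)=\mathrm{tr}\,(D^2u)^2\geq0$. This explains the first of the following two properties.
\begin{description}
\item[(Hsub) --] there is $K\geq0$ such that $\Delta p\geq-K$ in the sense of distributions.
\item[(Hhol) --] $u\in C^{1/2}_{loc}((0,T)\times\T^d)$.
\end{description}
They impose no restriction on the data: by Proposition \ref{propEx}, there is always a solution which satisfies both.

\section{Preliminary results on duality and comparison}\label{SecPrel}

For a subsolution $u$ and standard space-time mollifiers $\varrho_k$, we set
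\begin{equation}\label{moll}
u_k=u*\varrho_k,\qquad f_k=(V+p)*\varrho_k,\qquad g_k=f_k+\partial_tu_k-\half|\nabla u_k|^2.
\end{equation}
Jensen's inequality gives $g_k\geq0$. For $(m,v)\in\mathcal H$ and $0<t<s<T$, we also set
$$E_u(t,s)=\int u(s)m_s-\int u(t)m_t+\int_t^s\!\!\int m\left(\half|v|^2+V+p\right).$$
The first lemma is the counterpart of the duality identity in \cite{PS}.

\begin{lemma}\label{lemDual}
Every subsolution is differentiable a.e., satisfies \eqref{HJ} a.e., and has $E_u\geq0$. Moreover $\A+\B\geq0$. If $\A+\B=0$, then $E_u\equiv0$, $p(1-m)=0$, and a.e.\ on $\{m>0\}$ we have $v=-\nabla u$ and equality in \eqref{HJ}.
\end{lemma}
\begin{proof}
By \eqref{HJ}, the function $u+(F+\half)t$ is nondecreasing in all the directions $(1,\xi)$ with $|\xi|\leq1$. A function which is monotone with respect to a cone with nonempty interior is differentiable a.e.\ \cite{CC}. Hence $g_k\to V+p+\partial_tu-\half|\nabla u|^2$ a.e., and this limit is nonnegative. Testing the continuity equation with $u_k$ gives
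$$E_u(t,s)=\lim_k\int_t^s\!\!\int m\left(g_k+\half|v+\nabla u_k|^2\right)\geq0.$$
Finally,
$$\A+\B=E_u(0^+,T^-)+\iint p(1-m)+\int p_T(1-m_T)+\int(\Psi+p_T-u(T^-))m_T.$$
All the terms are nonnegative and $E_u$ is additive on intervals. The last assertions follow by Fatou's lemma.
\end{proof}

The next statement is essentially contained in \cite{LS2}, and the time discretization is taken from there. We give a proof because we need (Hsub) in its local form.

\begin{proposition}\label{propEx}
There is a solution of \eqref{MFG} satisfying (Hsub) and (Hhol).
\end{proposition}
\begin{proof}
Let $\tau=T/n$. On $(\T^d)^{n+1}$ consider the cost
$$c(x_0,\dots,x_n)=\sum_{k=1}^n\left(\frac{|x_k-x_{k-1}|^2}{2\tau}+\tau V(x_k)\right)+\Psi(x_n).$$
Let $\pi$ minimize $\int c\,d\pi$ among positive measures with marginals $\mu_0=\overline{m_0}$ and $\mu_1,\dots,\mu_n\leq1$. By the minimax theorem, the minimum equals the supremum of $\int a\,\overline{m_0}-\tau\sum_k\int p_k$ over continuous functions $a$ and $p_k\geq0$ such that $a(x_0)\leq c+\tau\sum_kp_k(x_k)$.

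This supremum is attained. Indeed, we can replace each $p_k$ in turn by the least admissible function, then subtract $\min p_k$ from $p_k$, and then take the largest admissible $a$. Since $\int\overline{m_0}<1$ the value does not decrease, and the functions so obtained are equicontinuous and bounded.

At a maximizer each $p_k$ is the least admissible function, that is,
$$\tau p_k=(-\tau V-\varphi_k^--\varphi_k^+)_+.$$
Here $\varphi_k^-$ and $\varphi_k^+$ come from minimizing over the positions before and after $x_k$. We have $\varphi_n^+=\Psi$, and all the other $\varphi_k^\pm$ are of the form $\min_z\{|\cdot-z|^2/2\tau+\phi(z)\}$. By complementarity, $\mu_k=1$ a.e.\ on $\{p_k>0\}$, and $\mathrm{id}-\tau\nabla\varphi_k^\pm$ transports $\mu_k$ onto $\mu_{k\pm1}\leq1$. The Jacobian equation \cite{CMcS} gives $\det(I-\tau D^2\varphi_k^\pm)\geq1$ a.e.\ on $\{p_k>0\}$. By the arithmetic-geometric inequality and semiconcavity, these functions $\varphi_k^\pm$ are superharmonic in $\{p_k>0\}$, which is a proper open subset of $\T^d$. The maximum principle gives $\tau p_n\leq\mathrm{osc}(\tau V+\Psi)$ and, for $k<n$,
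$$0\leq p_k\leq\mathrm{osc}\,V,\qquad\Delta p_k\geq-\|\Delta V\|_\infty\quad\text{on }\T^d.$$
For the last inequality, note that the corresponding mean value inequality is trivial at the zeros of $p_k$.

Let now $u^\tau$ be the value function
$$u^\tau(t,x)=\min_{\gamma(t)=x}\ \int_t^T\half|\gamma'|^2+\tau\sum_{k\tau>t}(V+p_k)(\gamma(k\tau))+\Psi(\gamma(T)).$$
It is uniformly bounded and solves $-\partial_tu^\tau+\half|\nabla u^\tau|^2=\tau\sum_{k<n}(V+p_k)\delta_{k\tau}$ in $(0,T)\times\T^d$. Hence $\nabla u^\tau$ is bounded in $L^2$.

Fix $\sigma_0>0$, let $t\leq T-2\sigma_0$, and let $\gamma$ be optimal for $(t,x)$, lifted to $\R^d$. For $\tau\leq\sigma\leq\sigma_0$, let $\xi_\sigma$ be the mean of $\gamma'$ on $[t,t+\sigma]$. Comparison with a segment gives $\int_t^{t+\sigma}|\gamma'-\xi_\sigma|^2\leq C\sigma$, so that $|\xi_\sigma-\xi_{\sigma'}|\leq C$ for $\sigma/2\leq\sigma'\leq\sigma$. As $\xi_{\sigma_0}$ is bounded, $|\xi_\sigma|\leq C(1+|\log\sigma|)$. If $|t'-t|\leq\sigma/2$ and $|x'-x|\leq\sigma$, we join $(t',x')$ to $(t+\sigma,\gamma(t+\sigma))$ by a segment and find
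$$u^\tau(t',x')\leq u^\tau(t+\sigma,\gamma(t+\sigma))+C\sigma(1+|\log\sigma|^2)\leq u^\tau(t,x)+C\sqrt\sigma.$$
Along a subsequence, $u^\tau$ therefore converges locally uniformly on $[0,T)\times\T^d$ to a function $u$ satisfying (Hhol). We may assume that $\tau\sum_{k<n}p_k\delta_{k\tau}\rightharpoonup p$ and $\tau p_n\rightharpoonup p_T$. These limits are bounded, (Hsub) holds, and $u$ is a subsolution. Using constant curves we get $u(t)\leq\Psi+p_T+C(T-t)$ a.e., so $(u,p,p_T)\in\mathcal D$, and $\A(u,p,p_T)=-\lim\int c\,d\pi$.

Finally, interpolate the discrete paths by segments. By the usual compactness and semicontinuity properties of the kinetic energy \cite[Chapter 5]{OTAM}, we obtain in the limit $(m,v)\in\mathcal H$ with $\B(m,v)\leq\lim\int c\,d\pi$. Thus $\A+\B=0$.
\end{proof}

Until the end of Section \ref{Sec2d} we fix a solution satisfying (Hsub) and (Hhol).

\begin{lemma}\label{lemReg}
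Almost every $t\in(0,T)$ has the following properties.
\begin{itemize}
\item[(i)] $p(t)$ is bounded, $\Delta p(t)\geq-K$, and $p(t)(1-m_t)=0$ a.e.
\item[(ii)] For a.e.\ $y$, the function $u$ is differentiable at $(t,y)$ and satisfies \eqref{HJ} there, with equality if $m_t(y)>0$.
\item[(iii)] $u(t)\in H^1$, and $\int\nabla u(t)\cdot\nabla\phi=0$ for every $\phi\in H^1(\T^d)$ which vanishes a.e.\ on $\{m_t<1\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Only (iii) needs an argument. Let $t$ be a Lebesgue point of $s\mapsto m_s\nabla u(s)\in L^2(\T^d)$. We may assume $\phi\geq0$. The function $s\mapsto\int\phi\,m_s$ is maximal at $s=t$, so its derivative $-\int m_t\nabla u(t)\cdot\nabla\phi$ vanishes. We conclude because $\nabla\phi=0$ a.e.\ on $\{m_t<1\}$.
\end{proof}

We call such times \emph{regular}. At a regular time we always use the upper semicontinuous representative of $p(t)$ given by the limit of its averages on balls.

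The value function can be modified where there are no agents, and it will be convenient to do so.

\begin{lemma}\label{lemTrunc}
Let $t\in(0,T)$ and let $w$ be Lipschitz on $[t,T]\times\T^d$, with $w(t)\geq u(t)$ and $-\partial_tw+\half|\nabla w|^2\leq V$ a.e. Set $\tilde u=u$ up to time $t$ and $\tilde u=\min(u,w)$ afterwards. Then $\tilde u$ is a subsolution, and $\tilde u(s)=u(s)$ a.e.\ on $\{m_s>0\}$ for every $s$.
\end{lemma}
\begin{proof}
After time $t$, the Lipschitz function $\min(u_k,w)$ satisfies \eqref{HJ} with right-hand side $\max(f_k,V)$, which tends to $V+p$ in $L^1_{loc}$. So $\tilde u$ satisfies \eqref{HJ} on both sides of time $t$, and also across it because $\tilde u$ is continuous. Lemma \ref{lemDual} then gives
$0\leq E_{\tilde u}(t,s)-E_u(t,s)=\int(\tilde u(s)-u(s))m_s$, while $\tilde u\leq u$.
\end{proof}

In particular $\nabla\tilde u=-v$ a.e.\ on $\{m>0\}$, and Lemma \ref{lemReg}(iii) holds for $\tilde u$ at every regular time.

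The last tool is a comparison principle. It says that $u$ stays below any barrier which describes an expanding flow with nonnegative pressure.

\begin{lemma}\label{lemComp}
Let $u$ be any subsolution with $\nabla u=-v$ a.e.\ on $\{m>0\}$. Let $O$ be open and relatively compact in $(0,T)\times B$, for a ball $B$ of radius less than $\half$. Let $b$ be locally Lipschitz in $O$, with $\limsup(u-b)\leq0$ at every point of $\partial O$. Suppose that in the open set $\{u>b\}$ we have
$$\Delta b\leq0\ \text{ in distributions},\qquad p_b:=-\partial_tb+\half|\nabla b|^2-V\geq0\ \text{ a.e.}$$
Then $u\leq b$ in $O$.
\end{lemma}
\begin{proof}
Take a smooth $\theta$ which vanishes on $(-\infty,\ve]$ and has a bounded positive derivative on $(\ve,\infty)$. For large $k$ the functions $\phi_k=\theta(u_k-b)$ are Lipschitz and supported in a fixed compact subset of $\{u>b\}$. Write $\theta'_k=\theta'(u_k-b)$ and $a_k=g_k+p_b+V-f_k$, so that $\partial_t(u_k-b)=a_k+\half|\nabla u_k|^2-\half|\nabla b|^2$. Since $\Delta b\leq0$,
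$$0\geq\iint\left(\partial_t\phi_k-\nabla b\cdot\nabla\phi_k\right)=\iint\theta_k'\left(a_k+\half|\nabla u_k-\nabla b|^2\right).$$
By the continuity equation,
$$0=\iint m\left(\partial_t\phi_k+v\cdot\nabla\phi_k\right)=\iint m\,\theta_k'\left(a_k+\half|\nabla u_k+v|^2-\half|\nabla b+v|^2\right).$$
We subtract, and use $(1-m)(g_k+p_b)\geq0$:
$$\iint\half\theta_k'|\nabla u_k-\nabla b|^2\leq\iint\theta_k'\left((1-m)(f_k-V)+\half m|\nabla u_k+v|^2\right).$$
The right-hand side tends to $0$, because $(1-m)p=0$. Hence $\nabla[\theta(u-b)]=0$. Having compact support in $O$, the function $\theta(u-b)$ vanishes, and $u\leq b+\ve$.
\end{proof}

\section{Continuity in the plane}\label{Sec2d}

In this section $d=2$, and we fix the constants $\eta=1/16$ and $\delta=\eta/80$.

Let us first describe the idea. The pressure is upper semicontinuous and nonnegative, so it is continuous at its zeros. Near a point where it is positive, we want to show that $u(t)$ is harmonic. What can go wrong is that an unsaturated bubble opens, or closes, at $(t,x)$. We expect an opening bubble to have, at time $t+\tau$, a size which is at least a power of $\tau$. Because the capacity is logarithmic, it then lowers the pressure by a fixed fraction up to the distance $\tau^{1/3}$. This prevents the same accident from occurring at time $t+\tau$ within that distance. Two bad points should therefore satisfy $|t-t'|\leq|x-x'|^3$, and then the bad times are negligible. The difficulty is to show that a bubble cannot disappear in the meantime. We do this with a barrier, whose construction requires some smoothness of $u(t)$.

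Let $R\leq1/10$ and $f\in H^1(\T^2)$. We call \emph{screen} for $f$ on $B_{4R}(x)$ a bounded superharmonic function $N\geq0$ on this disc such that
$$\int\nabla f\cdot\nabla\phi=0\quad\text{for all }\phi\in H^1_0(B_{4R}(x))\text{ vanishing a.e.\ on }\{N\geq1\}.$$
Superharmonic functions are taken lower semicontinuous. Recall that bounded ones belong to $H^1_{loc}$.

\begin{lemma}\label{lemFlat}
Let $f\in H^1\cap C^{1/2}(\T^2)$ and let $N$ be a screen for $f$ on $B_{4R}(x)$, with $N(x)\leq\eta$. Let $d_G$ be the distance to the compact set $G=\overline B_R(x)\cap\{N\leq\eta\}$. There is $\psi\in C^{2,1}(\T^2)$ such that
$$\|\psi\|_{C^{2,1}}\leq C,\qquad0\leq\psi-f\leq Cd_G^3,\qquad|\Delta\psi|\leq Cd_G,$$
where $C$ only depends on $R$ and on $\|f\|_{C^{1/2}}$.
\end{lemma}
\begin{proof}
Fix $y\in G$. For $\rho\leq R/4$ let $h_\rho$ be harmonic in $B_\rho(y)$ and equal to $f$ on the boundary. We claim that
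\begin{equation}\label{rho4}
A:=\max_{B_\rho(y)}|f-h_\rho|\leq C\rho^4.
\end{equation}
Up to a change of sign, assume $A=(f-h_\rho)(z)>0$. The function $\phi=(f-h_\rho-AN)_+$ belongs to $H^1_0(B_\rho(y))$ and vanishes on $\{N\geq1\}$. Thus
$$\int|\nabla\phi|^2=\int\nabla(f-h_\rho)\cdot\nabla\phi-A\int\nabla N\cdot\nabla\phi\leq0,$$
which means $AN\geq f-h_\rho$. Harmonic extension in a disc preserves the $C^{1/2}$ seminorm up to a universal factor. So $f-h_\rho\geq A/2$, and $N\geq1/2$, on a disc $\overline B_\ell(z)\subset B_\rho(y)$ with $\ell=(A/C)^2$. This disc does not contain $y$. The minimum principle in the annulus $B_R(z)\setminus\overline B_\ell(z)$ gives
$$\frac1{16}\geq N(y)\geq\frac12\,\frac{\log(R/\rho)}{\log(R/\ell)}.$$
Hence $\ell\leq R(\rho/R)^8$, which is \eqref{rho4}.

From \eqref{rho4} we get $|D^j(h_\rho-h_{\rho/2})|\leq C\rho^{4-j}$ on $B_{\rho/4}(y)$, for $j\leq3$. We sum over dyadic radii. The third derivatives of $h_\rho$ on $B_{\rho/2}(y)$ stay bounded, and the second order Taylor polynomials of $h_\rho$ at $y$ converge to a harmonic polynomial $P_y$, with bounded coefficients, such that
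$$|f(z)-P_y(z)|\leq C|z-y|^3\quad\text{for all }z.$$
For $y,y'\in G$ this gives $|P_y-P_{y'}|\leq C|y-y'|^3$ on $B_{|y-y'|}(y)$, and so $|D^j(P_y-P_{y'})(y)|\leq C|y-y'|^{3-j}$ for $j\leq2$. By Whitney's extension theorem \cite[Chapter VI, Theorem 4]{Stein}, there is $\psi_0$, bounded in $C^{2,1}(\R^2)$, whose Taylor polynomial at each $y\in G$ is $P_y$. It satisfies $|\psi_0-f|\leq Cd_G^3$ and $|\Delta\psi_0|\leq Cd_G$.

Let $\tilde d$ be the regularized distance to $G$ \cite[Chapter VI, Theorem 2]{Stein}. It is comparable to $d_G$, and $|D^j\tilde d|\leq Cd_G^{1-j}$. Take a cut-off function $\chi$ equal to $1$ on $B_{2R}(x)$ and supported in $B_{3R}(x)$. Then $\psi=\chi(\psi_0+C\tilde d^{\,3})+(1-\chi)\|f\|_\infty$ has the required properties.
\end{proof}

We call $(t,x)$ a \emph{positive point} if $t$ is regular and $M:=p(t,x)>0$. At such a point the pressure provides a screen. The function $P(y)=p(t,y)+K|y-x|^2/4$ is subharmonic. Let $R=R(t,x)$ be the largest element of $\{1/10,1/11,\dots\}$ such that
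$$4KR^2\leq M/4,\qquad S:=\sup_{B_{4R}(x)}P\leq(1+\delta/2)M,$$
and set $N=2(S-P)/M$. Then
\begin{equation}\label{screen}
N(x)\leq\delta,\qquad p(t)>M/4\ \text{ on }\{N<1\}.
\end{equation}
By Lemma \ref{lemReg}, $N$ is a screen for $u(t)$ on $B_{4R}(x)$. We say that a radius $\rho<R$ is \emph{good} if $N\leq2\delta$ on $\partial B_\rho(x)$.

\begin{lemma}\label{lemRadii}
For every $\rho_0>0$, the good radii in $(0,\rho_0)$ have positive measure.
\end{lemma}
\begin{proof}
Since $\nabla N\in L^2(B_R(x))$, the inequality $2\pi\rho\int_{\partial B_\rho(x)}|\nabla N|^2\leq\delta^2$ holds for a set of radii $\rho<\rho_0$ of positive measure. For almost all of them, the essential oscillation of $N$ on the circle is at most $\delta$. Its mean is at most $N(x)\leq\delta$. So $N\leq2\delta$ a.e.\ on the circle, and everywhere on it by lower semicontinuity.
\end{proof}

Let $h_\rho$ be the harmonic function in $B_\rho(x)$ equal to $u(t)$ on the boundary. We consider the following property of the positive point $(t,x)$:
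\begin{equation}\label{plus}
u(t)\leq h_\rho\ \text{ in }B_\rho(x),\quad\text{for every sufficiently small good radius }\rho.
\end{equation}
It expresses that no bubble is opening near $x$. The next proposition is the main step of the paper.

\begin{proposition}\label{propClean}
For every positive point $(t,x)$ there is $\tau_0>0$ with the following property. Suppose that there is a positive point $(t',x')$ with $R(t',x')=R(t,x)$ and
$$0<t'-t<\tau_0,\qquad|x'-x|^3\leq t'-t.$$
Then $(t,x)$ satisfies \eqref{plus}.
\end{proposition}
\begin{proof}
We use a time variable $s$ with origin at $t$, and set $\tau=t'-t$ and $\kappa=M/10$. Let $N,N'$ be the screens attached to the two points, and $G,G'$ the corresponding sets of Lemma \ref{lemFlat}. We will choose a radius $r$, and then $\tau_0<(T-t)/2$. The constants $C$, $C_i$ and $L$ may depend on the solution and on $(t,x)$, but not on $r$ or $(t',x')$. The words ``for small $\tau$'' indicate a condition on $\tau_0$.

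\smallskip
\emph{Step 1: the motion without pressure.} Let $\psi$ be given by Lemma \ref{lemFlat} for $f=u(0)$ and $N$. Set
$$e=\half|\nabla\psi|^2-V\in C^{1,1},\qquad w(s,y)=\psi(y)+s\,e(y)+C_1s^2.$$
If $C_1$ is large, then for $0\leq s\leq T$
\begin{equation}\label{weq}
-Cs\leq-\partial_sw+\half|\nabla w|^2-V\leq0.
\end{equation}
Let $L=1+\sup|\nabla w|$, and let $\tilde u$ be given by Lemma \ref{lemTrunc}. For $s\geq0$ the function $w-\tilde u$ is nonnegative. It measures the price paid between the times $0$ and $s$, and we want to bound it from below.

The function $N'$ is a screen for $\tilde u(\tau)$, whose $C^{1/2}$ norm is at most $C$. Let $\psi'$ be the function that Lemma \ref{lemFlat} associates with them.

\smallskip
\emph{Step 2: the lateral boundary.} By Lemma \ref{lemRadii} and \eqref{screen}, we can take a good radius $r<R/2$, as small as we like, such that at a.e.\ $y\in\partial B_r(x)$ the function $u$ is differentiable at $(0,y)$ and \eqref{HJ} is an equality. These points $y$ belong to $G$, where $\psi$ touches $u(0)$ from above. So $w-u$ vanishes at $(0,y)$ together with its space gradient, and its time derivative there is $p>M/4>2\kappa$.

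Let $Z_\tau$ be the set of $y\in\partial B_r(x)$ such that $(w-\tilde u)(s,z)<2\kappa s$ for some $s\in(0,\tau]$ and some $z\in B_{3Ls}(y)$. It is open in the circle. Since $\tilde u\leq u$, what precedes shows that it decreases to a negligible set as $\tau\downarrow0$. Let $\omega$ be the Poisson integral in $B_r(x)$ of $32\pi\mathbf 1_{Z_\tau}$. For small $\tau$ we have $2L\tau<r/2$ and $\omega(x)\leq\delta$. Moreover, for $0<s\leq\tau$,
\begin{equation}\label{lateral}
|z-x|=r-2Ls,\quad(w-\tilde u)(s,z)<2\kappa s\quad\Longrightarrow\quad\omega\geq1\text{ on }\overline B_{Ls}(z).
\end{equation}
Indeed, $Z_\tau$ then contains the arc $\partial B_r(x)\cap B_{3Ls}(z)$, of length at least $Ls$. The Poisson kernel between this arc and $\overline B_{Ls}(z)$ is at least $1/(32\pi Ls)$.

\smallskip
\emph{Step 3: a single superharmonic function.} Let $N''(y)$ be the mean of $N'$ on $B_\tau(y)$. It is continuous and superharmonic. We claim that $N''(x)\leq16\delta$ for small $\tau$. Let $a(\rho)$ be the mean of $N'$ on $\partial B_\rho(x)$, and let $\ell=\tau^{1/3}$. Since $a$ is nonincreasing and $B_\ell(x)\subset B_{2\ell}(x')$, we have $a(\ell)\leq4N'(x')\leq4\delta$. As $a$ is a nonnegative concave function of $\log\rho$, we get $a(\rho)\leq4\delta\log(R/\rho)/\log(R/\ell)$ for $\rho<\ell$. Hence
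$$N''(x)\leq4\delta\,\frac{\log(R/\tau)+1/2}{\log(R/\tau^{1/3})},$$
and the right-hand side tends to $12\delta$.

On $B_r(x)$ we set $\NN=N+N''+\omega$. For $0<s\leq\tau$ and $|y-x|\leq r-2Ls$ we define
$$n(s,y)=\min_{\overline B_{Ls}(y)}\NN.$$
Extrema over balls of varying radius are a classical device for free boundaries, see \cite{Caf1}. Let $\mu(y,\rho)$ be the minimum of $\NN$ on $\overline B_\rho(y)$. The minimum principle in an annulus gives, for $\rho<\rho'<\rho''$ with $B_{\rho''}(y)\subset B_r(x)$,
$$\mu(y,\rho)\geq\mu(y,\rho')\geq\mu(y,\rho)\,\frac{\log(\rho''/\rho')}{\log(\rho''/\rho)}.$$
Together with $\mu(y,\rho+|y-y'|)\leq\mu(y',\rho)$, this shows that $n$ is locally Lipschitz for $s>0$. It is superharmonic in $y$, being an infimum of translates of $\NN$. By inclusion of balls,
\begin{equation}\label{transport}
\partial_sn+\xi\cdot\nabla n\leq0\quad\text{a.e., for all }|\xi|\leq L.
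\end{equation}
If $n(s,y)\leq\eta$, then $N$, $N''$ and $\omega$ are all at most $\eta$ at some point of $\overline B_{Ls}(y)$. For small $\tau$, and using \eqref{lateral}, we deduce
\begin{equation}\label{small}
n(s,y)\leq\eta\quad\Longrightarrow\quad
\begin{cases}d_G(y)\leq Ls,\qquad d_{G'}(y)\leq(L+1)\tau,\\
(w-\tilde u)(s,y)\geq2\kappa s\quad\text{if }|y-x|=r-2Ls.\end{cases}
\end{equation}

\smallskip
\emph{Step 4: the pressure persists.} Set
$$Q(s,y)=\kappa\left(1-\frac{2n(s,y)}\eta\right)+C_2|y-x|^2+C_3s.$$
We have $\Delta Q\geq4C_2$. By \eqref{small} and Lemma \ref{lemFlat}, we can fix $C_2$ so that
\begin{equation}\label{C2}
\begin{aligned}
|\Delta w|&\leq4C_2s&&\text{a.e.\ on }\{n\leq\eta\},\\
|\Delta w(\tau)|+|\Delta\psi'|&\leq4C_2\tau&&\text{a.e.\ on }\{n(\tau)\leq\eta\}.
\end{aligned}
\end{equation}
We take $C_3=C+2LC_2$, with $C$ as in \eqref{weq}. We then choose $r$ and $\tau_0$ so that $C_2r^2+C_3\tau_0\leq\kappa/4$. Thus
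$$Q\leq\tfrac54\kappa,\qquad Q\leq-\tfrac34\kappa\ \text{ where }n\geq\eta,\qquad Q\geq\tfrac12\kappa\ \text{ where }n\leq\eta/4.$$
We claim that
\begin{equation}\label{persist}
\tilde u\leq b:=w-sQ\qquad\text{for }0<s\leq\tau,\quad|y-x|\leq r-2Ls.
\end{equation}
Where $n\geq\eta$ we have $\tilde u-b\leq-\frac34\kappa s$, because $\tilde u\leq w$. By \eqref{small}, the same inequality holds on the whole lateral boundary $|y-x|=r-2Ls$.

Next we consider $s=\tau$. Let $Y$ be the compact set $\{n(\tau)\leq\eta\}$. On $Y$ we have $0\leq\psi'-\tilde u(\tau)\leq C\tau^3$. Every point of $\partial Y$ either has $n=\eta$ or lies on the lateral boundary. So $\psi'-b(\tau)\leq C\tau^3-\frac34\kappa\tau\leq0$ on $\partial Y$, for small $\tau$. By \eqref{C2}, the function $\psi'-b(\tau)$ is subharmonic in the interior of $Y$. Hence $\tilde u(\tau)\leq\psi'\leq b(\tau)$ on $Y$, and \eqref{persist} holds for $s=\tau$.

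Near $s=0$ we have $\tilde u-b\leq\frac54\kappa s$. So the boundary condition of Lemma \ref{lemComp} holds for $O=\{0<s<\tau,\ |y-x|<r-2Ls\}$. In the set $\{\tilde u>b\}$ we have $Q>0$, hence $n<\eta$, and \eqref{C2} gives $\Delta b\leq0$. In the same set, \eqref{weq} and \eqref{transport} give
$$p_b\geq-Cs+Q+s\left(\partial_sQ-\nabla w\cdot\nabla Q\right)\geq-Cs+s(C_3-2LC_2)=0.$$
Lemma \ref{lemComp} proves \eqref{persist}.

\smallskip
\emph{Step 5: conclusion.} We may assume $C_1\tau\leq\kappa/16$. We keep $\tau$ fixed, and let $\rho\leq L\tau$ be a small good radius. By continuity $N''+\omega\leq18\delta$ on $\overline B_\rho(x)$. So $\NN\leq20\delta=\eta/4$ at $x$ and on $\partial B_\rho(x)$. It follows that $n\leq\eta/4$ on the side and on the top of the cylinder $(0,\tau)\times B_\rho(x)$. There, by \eqref{persist} and for small $\rho$,
$$\tilde u\leq w-\tfrac12\kappa s\leq\psi+s\left(e(x)-\tfrac38\kappa\right).$$
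The function $h_\rho-\psi$ vanishes on $\partial B_\rho(x)\subset G$ and has a bounded Laplacian. Hence $|h_\rho-\psi|+|\nabla h_\rho-\nabla\psi(x)|\leq C\rho$ in $B_\rho(x)$. Fix $\sigma\in(0,t)$ and define on $(-\sigma,\tau)\times B_\rho(x)$ a new barrier
$$\hat b(s,y)=h_\rho(y)+\begin{cases}s\,(e(x)-\kappa/4)&\text{if }s\geq0,\\ \lambda|s|&\text{if }s<0.\end{cases}$$
It is harmonic in space. For $s>0$ and small $\rho$, it lies above $\tilde u$ on the side and on the top, and $p_{\hat b}\geq\kappa/4-C\rho\geq0$. For $s<0$ we have $\tilde u(s)\leq u(0)+F|s|$. So, if $\lambda$ is large, $\hat b$ also lies above $\tilde u$ on the rest of the boundary, and $p_{\hat b}\geq\lambda-V\geq0$. Lemma \ref{lemComp} gives $\tilde u\leq\hat b$. At $s=0$ this is \eqref{plus}.
\end{proof}

We can now prove the first main result. By Proposition \ref{propEx}, it applies to all the data considered in Section \ref{SecMod}.

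\begin{theorem}\label{thm2d}
Let $d=2$ and consider any solution of \eqref{MFG} satisfying (Hsub) and (Hhol). For a.e.\ $t\in(0,T)$, the pressure $p(t)$ is continuous on $\T^2$. In the open set $\{p(t)>0\}$ we have $m_t=1$, the functions $u(t)$ and $p(t)+V$ are real analytic, and
$$\Delta u=0,\qquad\Delta(p+V)=\mathrm{tr}\,(D^2u)^2.$$
\end{theorem}
\begin{proof}
Consider the positive points at which \eqref{plus} fails. We split them into countably many classes. In each class $R$ is constant and, for some integer $j$, we have $\tau_0>1/j$ while the times lie in an interval of length $1/j$. By Proposition \ref{propClean}, two points of the same class satisfy
$$|t-t'|\leq|x-x'|^3.$$
Cover $\T^2$ by $C\ve^{-2}$ discs of diameter $\ve$. The times of a class are then covered by $C\ve^{-2}$ intervals of length $\ve^3$, so they form a negligible set. Thus, for a.e.\ $t$, all the positive points $(t,x)$ satisfy \eqref{plus}.

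We have not used the initial and final conditions. All the other properties of the solution, including $E_u\equiv0$, are invariant under the time reversal $(u,m,v,p)(t)\mapsto(-u,m,-v,p)(T-t)$, which does not change the good radii. So, for a.e.\ $t$, the opposite inequality to \eqref{plus} holds as well. By Lemma \ref{lemRadii}, $u(t)$ is then harmonic near every point where $p(t)>0$.

Take a countable basis of discs $B$, and let $H_B$ be the set of times at which $u$ is harmonic in $B$. We discard the isolated points of all the sets $H_B$, which are countably many. Let $t$ be one of the remaining times, let $p(t,x)>0$, and take $B\ni x$ with $t\in H_B$. There are times $t_k\in H_B\setminus\{t\}$ with $t_k\to t$. The functions $(u(t_k)-u(t))/(t_k-t)$ are harmonic in $B$, are bounded below by $-F$, and converge a.e.\ to $\partial_tu(t)$. By Harnack's inequality, $\partial_tu(t)$ agrees a.e.\ in $B$ with a harmonic function $h$. Set $q=-h+\half|\nabla u(t)|^2-V$. By Lemma \ref{lemReg}(ii), a.e.\ in $B$ we have $q\leq p(t)$, with equality where $p(t)>0$. This means that $p(t)=q_+$ a.e.\ in $B$, and hence everywhere in $B$.

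So $p(t)$ is continuous near each point where it is positive, and the equations follow from the formula for $q$. At its zeros, $p(t)$ is continuous because it is nonnegative and upper semicontinuous.
\end{proof}

\begin{remark}
In \cite{CMS,LS2} the Nash equilibrium is formulated with a representative of $p$ defined by an upper limit of averages. In the plane, Theorem \ref{thm2d} removes this ambiguity. By dominated convergence, the price $\int_0^Tp(t,\gamma(t))\,dt$ paid along a curve $\gamma$ depends continuously on $\gamma$ for the uniform convergence.
\end{remark}

\section{Discontinuity in high dimension}\label{Sec5d}

We first produce a family of solutions of \eqref{MFG}, in any dimension $d\geq2$, by solving an obstacle problem at each time. We then choose the obstacle so that a bubble is born at every time. This choice is modelled on Whitney's function with a whole interval of critical values \cite{Whi}.

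We identify $\T^d$ with a cube centred at $0$, write $B_\rho=B_\rho(0)$, and use the operator norm for matrices. We fix the following smooth data.
\begin{itemize}
\item A function $\Psi_0$ equal to $-\zeta(|x|)$ in $B_{2/5}$, where $\zeta=0$ on $[0,1/6]$ and $\zeta''>0$ afterwards. We set $\Lambda=2+\max|D^2\Psi_0|$.
\item A potential $V$ with $\Delta V\geq4d^3\Lambda^2+1$ in $B_{1/3}$.
\item A density $\half\leq\overline{m_0}\leq1$, equal to $1$ in $B_{1/4}$ and to $\half$ outside $B_{3/10}$.
\end{itemize}
The horizon $T$ will be small, and the constants below do not depend on it.

We call \emph{free solution} a $C^1$ solution of $-\partial_tw+\half|\nabla w|^2=V$ on $[0,T]\times\T^d$ with $|D^2w|\leq2d\Lambda$. If it is smooth, then along its characteristics $\gamma'=-\nabla w(t,\gamma)$ we have
\begin{equation}\label{ricc}
(\nabla w)'=-\nabla V,\qquad(D^2w)'=(D^2w)^2-D^2V.
\end{equation}
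In particular $(\Delta w)'\leq-1$ in $B_{1/3}$. For small $T$, the method of characteristics gives the following facts. Any function with Hessian bounded by $d\Lambda$, prescribed at any time of $[0,T]$, generates a free solution, which is smooth if the function is. Two free solutions which are ordered at one time are ordered at all times. Finally, the flow of a field $-\nabla\phi(t,\cdot)$ with $|D^2\phi|\leq2d\Lambda$ has bounded speed, moves points by less than $1/100$, and is bi-Lipschitz with constant $3/2$.

We say that a free solution $w$ is an \emph{obstacle} if $|D^2w|\leq\Lambda$ and if, for all $t$ and all $y\in B_{1/3}\setminus B_{1/5}$, the tangent plane to $w(t)$ at $y$ lies above $w(t)$ in $B_{1/3}$. We then let $u(t)$ be the least superharmonic majorant of $w(t)$ in $B_{1/3}$, extended by $w(t)$ outside, and we set
$$z=u-w\geq0,\qquad U_t=\{z(t)>0\}\subset B_{1/5}.$$
It is classical that $u(t)$ is continuous, and harmonic in $U_t$ (see \cite{Caf2}). By the maximum principle, $u(t)$ lies below every majorant of $w(t)$ which is superharmonic in $B_{1/4}$. Applying this to $\half(u(t,\cdot+\xi)+u(t,\cdot-\xi)+\Lambda|\xi|^2)$ gives $D^2u\geq-\Lambda I$, and so $|D^2u|\leq d\Lambda$. In the same way $|u(t)-u(s)|\leq\max|w(t)-w(s)|$. Hence $|\partial_tz|\leq C_0$, with $C_0$ independent of the obstacle.

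Let $\mathcal Q_t$ be the set of continuous $q\geq0$ with compact support in $U_t$ and $\Delta q\geq-1$.

\begin{lemma}\label{lemObs}
Let $w$ be an obstacle. Set $v=-\nabla u$ and $p=-\partial_tu+\half|\nabla u|^2-V$.
\begin{itemize}
\item[(i)] We have $p=0$ a.e.\ on $\{z=0\}$. Wherever $\partial_tu(t,y)$ exists, $p(t,y)\geq q(y)$ for all $q\in\mathcal Q_t$. In particular $p\geq0$, and $p$ is locally bounded away from $0$ in $\{z>0\}$.
\item[(ii)] Every free solution $\tilde w$ satisfies $(\partial_t+v\cdot\nabla)(u-\tilde w)\leq-p$ a.e.
\item[(iii)] If $T$ is small and $\Psi=w(T)$, then every solution of \eqref{MFG} has pressure $p$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The first assertion holds because $u$ and $w$ have the same derivatives a.e.\ on $\{z=0\}$. Let $W$ be the free solution with $W(t)=u(t)$. Then $W\geq w$. Mollifying $u(t)$ and using \eqref{ricc}, we get $\Delta W(t+\sigma)\leq-\sigma$ in $B_{1/4}$. For small $\sigma>0$, the function $W(t+\sigma)-\sigma q$ is therefore superharmonic in $B_{1/4}$, and it lies above $w(t+\sigma)$ because $z(t)>0$ on the support of $q$. So it lies above $u(t+\sigma)$. We conclude by differentiating at $\sigma=0$.

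(ii) The left-hand side equals $-p-\half|\nabla u-\nabla\tilde w|^2$.

(iii) Let $m$ be the image of $\overline{m_0}$ by the flow of $v$. Then $m>0$, and $(\log m)'=\Delta u$ along a.e.\ trajectory. Trajectories starting in $B_{3/10}$ stay in $B_{1/3}$, where $\Delta u\leq0$. Along the others $m\leq\half e^{d^2\Lambda T}$. So $m\leq1$ for small $T$. By (ii), $z$ is nonincreasing along trajectories. A trajectory which is in $U_t$ at time $t$ was thus in $U_s$ at all earlier times $s$, so $m_t=1$ on $U_t$. With $p_T=z(T)$, all the terms in the expression of $\A+\B$ in Lemma \ref{lemDual} vanish, and we have a solution.

Let $(u',p',p_T')$ be part of any solution. Then it also forms a solution with $(m,v)$. As $m>0$, Lemma \ref{lemDual} shows that $u'-u$ only depends on time, and then so does $p'-p$. Both pressures vanish on $\{m_t<1\}$, which has positive measure. Hence $p'=p$.
\end{proof}

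\begin{lemma}\label{lemBase}
Let $w^0$ be the free solution with $w^0(T)=\Psi_0$. There is $\ve_0>0$ such that the following holds for small $T$. We have $|D^2w^0|\leq\Lambda-1$. Every free solution $w$ with $|D^2w|\leq\Lambda$, $w\leq w^0+\ve_0$ and $w=w^0$ outside $B_{1/10}$ is an obstacle. The function $z^0$ associated with $w^0$ vanishes at time $T$ and is positive on $[0,T)\times B_{1/10}$.
\end{lemma}
\begin{proof}
The function $\Psi_0$ is concave in $B_{2/5}$, and uniformly concave near $\overline B_{1/3}\setminus B_{1/5}$. Its tangent plane at a point $y$ of this annulus exceeds $\Psi_0(x)$ by at least $c|x-y|^2$, for $x\in B_{1/3}$. As $T\to0$ we have $w^0(t)\to\Psi_0$ in $C^2$, and the first two assertions follow. Concavity also gives $z^0(T)=0$. Since $\Psi_0=0$ in $B_{1/6}$, \eqref{ricc} gives $\Delta w^0(t)\geq T-t$ in $B_{1/10}$. For $t<T$, the function $z^0(t)\geq0$ is thus strictly superharmonic there, and cannot vanish.
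\end{proof}

\begin{proposition}\label{propCantor}
Let $d\geq5$. There are an arbitrarily small $T$, an obstacle $w$, a constant $c>0$ and a map $x:[0,T)\to B_{1/10}$, continuous outside a countable set, such that for every $t\in[0,T)$:
\begin{itemize}
\item[(i)] $z(t,x(t))=0$;
\item[(ii)] every neighbourhood of $x(t)$ contains a nonempty open set on which some $q\in\mathcal Q_t$ is at least $c$.
\end{itemize}
\end{proposition}
\begin{proof}
We choose first a large integer $k_0$, and then a small $r_0>0$. We set
$$n_k=2^{k+k_0},\qquad r_{k+1}=r_k/n_k^2,\qquad\tau_k=r_k^{5/2},\qquad T=\tau_0.$$
Thus $\tau_k=n_k^5\tau_{k+1}$. The numbers $\tau_k/r_{k+1}^2=r_0^{1/2}n_k^4/(n_0\cdots n_{k-1})$ are summable, and their sum tends to $0$ with $r_0$.

A \emph{cell} $\alpha$ of generation $k$ consists of an interval $I_\alpha=[t_\alpha-\tau_k,t_\alpha)$ and of a moving ball $D_\alpha(t)=\overline B_{r_k}(\gamma_\alpha(t))$, defined for all $t\in[0,T]$. We construct by induction smooth obstacles $w^0\leq w^1\leq\cdots$, with associated functions $u^k$ and $z^k$, together with families of cells. In each generation the intervals form a partition of $[0,T)$ and the balls are disjoint at all times. For the cells $\alpha$ of generation $k$ we require:
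\begin{itemize}
\item[(a)] $z^k(t_\alpha)=0$ in $B_{r_k/4}(\gamma_\alpha(t_\alpha))$, and $z^k(t)>0$ on $D_\alpha(t)$ for $t\in I_\alpha$;
\item[(b)] the characteristics of $w^k$ which are in $B_{r_k/2}(\gamma_\alpha(t_\alpha))$ at time $t_\alpha$ are in $B_{3r_k/4}(\gamma_\alpha(t))$ at every time $t$;
\item[(c)] if $k\geq1$, then $w^k=w^{k-1}$ outside the balls of generation $k$, and
$$w^k\leq w^{k-1}+2C_0\tau_{k-1},\qquad\max|D^2w^k|\leq\max|D^2w^{k-1}|+C\tau_{k-1}/r_k^2.$$
\end{itemize}
For small $r_0$, the bounds in (c) and Lemma \ref{lemBase} guarantee that all the free solutions we meet are obstacles. Generation $0$ has a single cell, centred on the characteristic of $w^0$ which ends at $0$. Its ball stays in $B_{1/40}$, and (a) follows from Lemma \ref{lemBase}.

\smallskip
\emph{Step 1: the children of a cell.} Let $\alpha$ be of generation $k$. We divide $I_\alpha$ into $n_k^5$ equal intervals and assign them, in any order, to the points
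$$\gamma_\alpha(t_\alpha)+\frac{r_k}{20n_k}\,j,\qquad j\in\{1,\dots,n_k\}^5\times\{0\}^{d-5}.$$
The centres of the children of $\alpha$ are the characteristics of $w^k$ passing through these points at time $t_\alpha$. At all times, the centres with indices $j,j'$ are at distance at least $|j-j'|n_kr_{k+1}/30$. So the balls of the children are disjoint, and by (b) they lie in $D_\alpha(t)$. For every child $\beta$ of $\alpha$, the bound on the speed and (a) give
\begin{equation}\label{gap}
D_\beta(t)\subset B_{r_k/5}(\gamma_\alpha(t_\alpha))\quad\text{and}\quad z^k(t)\leq C_0\tau_k\text{ on }D_\beta(t),\qquad\text{for }t\in\overline{I_\alpha}.
\end{equation}

For a cell $\beta$ of generation $i$, set $\Gamma_\beta(t,y)=r_i^3/|y-\gamma_\beta(t)|^3$. This function is at least $1$ on $D_\beta(t)$, and it is superharmonic because $d\geq5$. Let $N_\beta$ be the sum of the $\Gamma_{\beta'}$ over all the siblings $\beta'$ of $\beta$ and all the siblings of its ancestors. On the ball of a cell of generation $i+1$, its siblings contribute at most
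$$\frac{C}{n_i^3}\sum_{j\in\mathbb Z^5,\ 0<|j|\leq3n_i}|j|^{-3}\leq\frac C{n_i},$$
with a universal constant. If $k_0$ is large, we obtain
\begin{equation}\label{pot}
N_\beta\leq\tfrac1{16}\ \text{ on }D_\beta(t),\qquad N_\beta\geq1\ \text{ on the other balls of the same generation.}
\end{equation}

\smallskip
\emph{Step 2: raising the obstacle.} We go through the cells of generation $k+1$ in increasing order of $t_\beta$, and modify the obstacle in each of them. Let $w,u,z$ be the current functions when we reach $\beta$, and let $\alpha$ be the parent of $\beta$. Take a cut-off function $\chi$ equal to $1$ on $B_{r_{k+1}/4}(\gamma_\beta(t_\beta))$ and supported in $B_{r_{k+1}/2}(\gamma_\beta(t_\beta))$, obtained by scaling a fixed one. We replace $w$ by the free solution $\tilde w$ with
$$\tilde w(t_\beta)=w(t_\beta)+\chi\,z(t_\beta).$$
The characteristics which avoid the support of $\chi$ at time $t_\beta$ are unchanged. Hence $\tilde w=w$ outside $D_\beta(t)$, and (b) holds for $\beta$.

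Let us check (c). By induction, the earlier modifications of this generation have size at most $2C_0\tau_k$ and take place in the other balls. By \eqref{pot}, the superharmonic function $u^k+2C_0\tau_kN_\beta$ lies above $w$, and so above $u$. In $D_\beta(t)$ we still have $w=w^k$. So \eqref{gap} and \eqref{pot} give $z(t_\beta)\leq2C_0\tau_k$ on $D_\beta(t_\beta)$, and therefore $0\leq\tilde w-w\leq2C_0\tau_k$.

By (a) and a limit in time, the function $g=w^k(t_\alpha)$ is harmonic in $B_{r_k/4}(\gamma_\alpha(t_\alpha))$. Its Hessian is bounded, so its third derivatives are at most $C/r_k$ away from the boundary of this ball. With \eqref{ricc} and \eqref{gap} we get $|D^2w^k(t_\beta)-D^2g|\leq C\tau_k/r_k$ on $D_\beta(t_\beta)$. For $t\in I_\beta$ we have $z\geq z^k>0$ on $D_\beta(t)$. So $u(t_\beta)-g$ is harmonic in the interior of $D_\beta(t_\beta)$, where it is bounded by $C\tau_k$. It follows that $z(t_\beta)$ is smooth there, and that $|D^2z(t_\beta)|\leq C\tau_k/r_{k+1}^2$ on the concentric ball of half the radius. By interpolation,
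$$\|\chi\,z(t_\beta)\|_{C^2}\leq C\tau_k/r_{k+1}^2.$$
We apply Gronwall's lemma to \eqref{ricc}, along the characteristics of $w$ and $\tilde w$ which pass through a same point at time $t_\beta$. This gives the bound on the Hessian in (c).

Let us check (a). We have $\tilde w\leq u$ at time $t_\beta$. By Lemma \ref{lemObs}(i) and (ii), $\tilde w\leq u$ at all earlier times, with strict inequality wherever $z>0$. So the modification does not change $u$ up to time $t_\beta$, and (a) holds for $\beta$ at this stage. The later modifications of this generation change neither $u$ up to time $t_\beta$ nor the obstacle in $D_\beta(t)$. Hence (a) holds for the last obstacle, which we call $w^{k+1}$.

\smallskip
\emph{Step 3: the limit.} The $w^k$ converge uniformly to an obstacle $w$, and $u^k\uparrow u$ uniformly. Given $t$, let $\alpha_k$ be the cell of generation $k$ with $t\in I_{\alpha_k}$. Let $x(t)$ be the common point of the balls $D_{\alpha_k}(t)$. The map $x$ is continuous at every $t$ which is not an endpoint of one of the intervals. Property (i) follows from \eqref{gap}.

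Fix $k$, and let $N$ be the sum of $N_{\alpha_k}(t)$ and of the $\Gamma_\beta(t)$ over the children $\beta$ of $\alpha_k$. On $D_{\alpha_i}(t)$, outside the balls of the children of $\alpha_i$, we have $w(t)=w^i(t)$ and so $z(t)\geq z^i(t)>0$. Likewise $z(t)\geq z^0(t)>0$ on $B_{1/10}\setminus D_{\alpha_0}(t)$. Therefore $N\geq1$ on $B_{1/10}\setminus U_t$. With $a=1/20$, the function
$$q(y)=\frac1{2d}\left(a^2(1-2N(y))-|y|^2\right)_+$$
thus belongs to $\mathcal Q_t$. On the shell $\frac78r_k<|y-\gamma_{\alpha_k}(t)|<r_k$, properties (b) and \eqref{pot} give $N\leq\frac1{16}+n_k^5(8/n_k^2)^3\leq\frac18$, for large $k_0$. There we also have $|y|\leq a/2$, so $q\geq c:=a^2/4d$. These shells converge to $x(t)$, and (ii) follows.
\end{proof}

\begin{theorem}\label{thm5d}
For every $d\geq5$ there are $T>0$, $V\in C^\infty(\T^d)$, $\Psi\in C^{1,1}(\T^d)$ and a smooth positive $\overline{m_0}$ with the following property. All the solutions of \eqref{MFG} have the same pressure $p$, and for a.e.\ $t\in(0,T)$ the function $p(t)$ has no continuous representative.
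\end{theorem}
\begin{proof}
Take $w$ from Proposition \ref{propCantor} and $\Psi=w(T)$. The pressure is given by Lemma \ref{lemObs}. For a.e.\ $t$ it vanishes a.e.\ on $\{z(t)=0\}$, and it is at least $c$ on a subset of positive measure of every neighbourhood of $x(t)$. It is enough to show that, if $x$ is continuous at $t>0$, then $\{z(t)=0\}$ has positive measure in every ball $B_\rho(x(t))$.

Suppose that this fails for some $\rho$. The function $z$ is nonincreasing along the flow of $v$, which is bi-Lipschitz. So $\{z(s)=0\}\cap B_{\rho/2}(x(t))$ is negligible for all $s<t$ close to $t$. For these $s$ the $C^{1,1}$ function $u(s)$ is harmonic in $B_{\rho/2}(x(t))$. Then $\partial_tu$ is bounded and harmonic in space there, and the functions $p(s)$ are equi-Lipschitz in $B_{\rho/4}(x(t))$. By Proposition \ref{propCantor}(ii), $p(s,x(s))\geq c$ for almost all such $s$. Since $x(s)\to x(t)$, we get $p\geq c/2$ a.e.\ in a cylinder $(t-\ve,t)\times B_\ve(x(t))$. By Lemma \ref{lemObs}(ii), $z$ is strictly decreasing along the flow in this cylinder. This is impossible, because $z\geq0$ and $z(s,x(s))=0$.
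\end{proof}

\begin{remark}\label{remMod}
A single bubble shows that Theorem \ref{thm2d} cannot hold with a modulus of continuity independent of time, even for smooth data. Let $d=2$. Take $\chi\in C_c^\infty(B_{1/20})$ with values in $[0,1]$, equal to $1$ only at the origin. As $t_0\uparrow T$, we have $\chi z^0(t_0)\to0$ in $C^2$, because $u^0(t_0)$ is harmonic in $B_{1/10}$. For $t_0$ close to $T$, the free solution with $w(t_0)=w^0(t_0)+\chi z^0(t_0)$ is therefore a smooth obstacle, and $0$ is the only zero of $z(t_0)$ in $B_{1/10}$. For each small $\rho>0$, the function $q$ of Step 3 with $N(y)=\log|y|/\log\rho$, extended by $0$ outside $B_a$, belongs to $\mathcal Q_t$ for $t$ close to $t_0$. It is at least $c$ for $\rho^{1/8}\leq|y|\leq a/2$. If almost all the $p(t)$ had a common modulus of continuity, we would get $p\geq c/2$ near $(t_0,0)$. As above, this contradicts $z\geq0$ and $z(t_0,0)=0$.
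\end{remark}

\end{document}
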